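# Samelson products and gauge groups of the classical groups in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the odd part of the order of the Samelson product $\langle\epsilon,1_G\rangle\colon S^3\wedge G\to G$ for every classical group $G$. This classifies, at every odd prime and in every rank, the homotopy types of $G$-gauge groups over simply connected closed 4-manifolds. For $SU(n)$ we show that the integral order is $n(n^2-1)$ or twice that number, and we determine it exactly after one looping. It equals $2n(n^2-1)$ whenever $n\equiv2\pmod4$, so the expected formula $n(n^2-1)$ fails for infinitely many $n$.

## 1. Introduction

Let $G$ be a simply connected compact simple Lie group and let $\epsilon$ generate $\pi_3(G)$. Kishimoto and Tsutaya [KT] completed the determination of which Samelson products of the sphere factors vanish when $G$ is $p$-regular. Much less is known about the commutator of $G$ when the rank is large compared with $p$. The basic case is
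$$\langle\epsilon,1_G\rangle\colon S^3\wedge G\to G.$$
Write $\omega(G)$ for its order and $\partial\colon G\to\Omega_0^3G$ for its adjoint.

This product governs the homotopy types of gauge groups. Let $\mathcal G_k(M)$ be the gauge group of the principal $G$-bundle of class $k\in\mathbb Z$ over a simply connected closed 4-manifold $M$, and put $\mathcal G_k=\mathcal G_k(S^4)$. Then $\mathcal G_k$ is the homotopy fibre of $k\partial$ [AB, La]. We write $(k,m)_p$ for the $p$-part of the greatest common divisor, and $\simeq_{(p)}$ for $p$-local homotopy equivalence of identity components.

### Previous results

Put $N=n(n^2-1)$.

* The order and the local classification over $S^4$ are known for $SU(2)$, $SU(3)$, $SU(5)$ and $Sp(2)$. The orders are $12$, $24$, $120$ and $40$ (Kono [K], Hamanaka–Kono [HK], Theriault [T3, T1]).
* Cutler and Theriault [CT] settled $SU(4)$ after looping, and asked about $n\ge6$.
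* For all $n$, the number $N$ divides $\omega(SU(n))$, and $(k,N)$ is a homotopy invariant of $\mathcal G_k$ (Bott [B], Sutherland [Su], Hamanaka–Kono [HK]).
* At an odd prime $p$, the order and the classification are known for $SU(n)$ if $n\le(p-1)^2+1$, and for $Sp(n)$ if $2n\le(p-1)^2+1$. There are corresponding results for spinor groups (Kishimoto–Kono–Tsutaya [KKT], Theriault [T4], Kishimoto–Kono [KK]).

Thus at each prime the classification was known only in finitely many ranks. On this evidence So [So, §4] suggested that $\omega(SU(n))=N$ for all $n>2$.

### New results

**Theorem A.** *Define $d(G)$ by the following table.*

| $G$ | $d(G)$ |
|---|---|
| $SU(n)$, $n\ge3$ | $n(n^2-1)$ |
| $Sp(n)$ and $Spin(2n+1)$, $n\ge2$ | $n(2n+1)$ |
| $Spin(2n+2)$, $n\ge2$ | $\operatorname{lcm}(3,n(2n+1))$ |

*Then $\omega(G)$ and $d(G)$ have the same odd part. For every odd prime $p$ and every simply connected closed 4-manifold $M$,*
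$$\mathcal G_k(M)\simeq_{(p)}\mathcal G_l(M)\iff(k,d(G))_p=(l,d(G))_p.$$

In particular, for odd $p\nmid d(G)$ the standard subgroup $SU(2)\subset G$ is $p$-locally homotopy central, hence homotopy normal, however large the rank is.

**Theorem B.** *Let $G=SU(n)$ with $n\ge3$, let $\omega=\omega(G)$, and let $p$ be any prime.*

1. *$\omega\in\{N,2N\}$, and $\omega=2N$ if $n\equiv2\pmod4$.*
2. *The map $\Omega\partial$ has order exactly $\operatorname{lcm}(4,N)$.*
3. *$\mathcal G_k\simeq_{(p)}\mathcal G_l$ if and only if $(k,\omega)_p=(l,\omega)_p$.*
4. *If $n\ge4$ and $n\not\equiv2\pmod4$, then $\Omega\mathcal G_k\simeq_{(p)}\Omega\mathcal G_l$ if and only if $(k,N)_p=(l,N)_p$.*

For example, $\omega(SU(6))=420$, not $210$.

**Theorem C.** *Let $G=SU(n)$ with $n\ge4$ even.*

1. *If $n\equiv2\pmod4$ and $M$ is spin, then $\mathcal G_k(M)\simeq_{(p)}\mathcal G_l(M)$ for all $p$ if and only if $(k,2N)=(l,2N)$.*
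2. *$\mathcal G_k(\mathbb CP^2)\simeq_{(p)}\mathcal G_l(\mathbb CP^2)$ for all $p$ if and only if $(k,N)=(l,N)$.*

For $n\not\equiv2\pmod4$ we do not decide between $N$ and $2N$. By Theorem B, all that remains of the local classification for $SU(n)$ over $S^4$ is whether $\mathcal G_N\simeq_{(2)}\mathcal G_0$ for these $n$. We do not treat symplectic or spinor groups at the prime $2$.

### Method

The earlier rank restrictions come from retracting $\Sigma G$ onto a generating subcomplex. We use no such retraction. We construct families of bundles on $S^2\times S^2$ that give three integral relations among Samelson products on the whole of $U(n)$. Eliminating the auxiliary terms gives $2N\partial=0$.

The main new ingredient is the equivariant family of Lemma 3.1. The use of the intrinsic join goes back to Bott [B]. The comparison of Stiefel manifolds with section spaces is a complex form of an idea of Haefliger and Hirsch (see [J]). Twisting by line bundles is suggested by Lundell's unstable Bott map [Lu].

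## 2. Families of framed bundles

In §§2–4 fix $n\ge3$. Let $V=\mathbb C^n$, with unit disc $D$, unit sphere $S$ and first basis vector $e$. Put
$$B=BU(n),\qquad W=U(\infty)/U(n),\qquad\delta=n(n-1),\qquad c=\begin{cases}1&n\text{ even},\\2&n\text{ odd}.\end{cases}$$
Thus $N=(n+1)\delta$.

### 2.1. Families

Let $Y$ and $X$ be connected based complexes. A *family on $Y$ parametrised by $X$* is a rank $n$ bundle on $Y\times X$ with a framing, that is, an identification with $V$ over $*\times X$. Isomorphism classes of families form the based homotopy set $[Y,Z_X]$, where $Z_X=\operatorname{Map}(X,B)$. A map $f\colon X\to U(n)$ acts by changing the framing, written $\xi\mapsto f\cdot\xi$. All line bundles on $Y$ are framed at the base point.

We have
$$\pi_4(Z_X)=\mathbb Z\epsilon\oplus[S^4\wedge X,B],$$
where $\epsilon$ now denotes the constant family with $c_2=1$. Put
$$\partial(f)=f\cdot\epsilon-\epsilon.$$
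Changing the framing conjugates the clutching function, so $\partial(f)$ is the adjoint of $\pm\langle\epsilon,f\rangle$. Clearly
$$\partial(ff')=\partial(f)+f\cdot\partial(f').\tag{2.1}$$
The same formula holds for any structure group.

Let $A=\pi_4(Z_{U(n)})$ and $\partial=\partial(\mathrm{id})\in A$. For $\mu\in A$, write $\mu(f)$ for its pullback along $f$. Since $\Omega^4BSU(n)\simeq\Omega^4B$, the order of $\partial$ restricted to $SU(n)$ is $\omega(SU(n))$.

On families parametrised by $g\in U(n)$, define involutions
$$(\kappa\xi)(g)=\xi(\bar g),\qquad(\iota\xi)(g)=g\cdot\xi(g^{-1}).$$
They are additive on $A$, and
$$\iota\epsilon=\epsilon+\partial,\qquad\iota\partial=-\partial.\tag{2.2}$$

### 2.2. Changing a family on the top cell

Let $Y$ be a simply connected oriented closed 4-manifold and $Z$ a based space. The coaction $Y\to Y\vee S^4$ gives an action of $\pi_4(Z)$ on $[Y,Z]$, natural in $Z$. We write it as $\xi+\mu$, and write $0$ for the constant class. For $Z=Z_{U(n)}$ it is compatible with $\kappa$ and $\iota$.

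**Lemma 2.1.**

1. *If $\varphi\colon Y'\to Y$ has degree $d$, then $\varphi^*(\xi+\mu)=\varphi^*\xi+d\mu$.*
2. *Two elements of $[S^2\times S^2,Z]$ that agree on both axes differ by an element of $\pi_4(Z)$.*
3. *For a line bundle $\Lambda$ on $S^2\times S^2$, the constant family $\Lambda\otimes V$ has trivial stabiliser in $\pi_4(Z_X)$.*

*Proof.* Part 1 holds because a map from a 4-complex to $Y\vee S^4$ is determined up to homotopy by its two projections. Part 2 is exactness of the Puppe sequence.

That sequence also identifies the stabiliser of $0$ with the image of the homomorphism induced by the suspended attaching map of the top cell. For $S^2\times S^2$ this suspension is null. Tensoring with $\Lambda$ commutes with the action, since the action changes a family over a disc on which $\Lambda$ is trivial. This proves part 3. ∎

From now on $Y=S^2\times S^2$. Let $L_1,L_2$ be the line bundles whose Chern classes $y_1,y_2$ are the standard generators, with $y_1y_2[Y]=1$. Let $[a,b]\colon Y\to Y$ be the product of maps of degrees $a$ and $b$. A single framed rank $n$ bundle on $Y$ or $\mathbb CP^2$ is determined by $c_1$ and $c_2$.

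### 2.3. Classes depending on one column

Put $\Pi=\pi_{2n+4}(BU,B)=\pi_{2n+3}(W)$. Evaluation of $c_{n+2}\in H^{2n+4}(BU,B)$ defines
$$\deg\colon\Pi\to\mathbb Z.$$
The $(2n+4)$-skeleton of $W$ is $S^{2n+1}\cup_{n\eta}e^{2n+3}$, and $\deg$ is the degree on its top cell. Therefore:

* for odd $n$, $\deg$ is an isomorphism onto $2\mathbb Z$;
* for even $n$, $\deg$ is onto with kernel $\{0,\tau\}$, where $\tau$ is $\eta^2$ on the bottom cell.

An element of $\Pi$ gives a map $S^4\wedge S\to B$. Pulling back along $g\mapsto ge$ gives a homomorphism $\Pi\to A$. We use the same letter for an element and its image.

To compute degrees, let $Z'$ be the space of maps of pairs $(D,S)\to(BU,B)$. Evaluation at $e$ is a fibration $Z'\to B$, split by the constant maps, with fibre $Z'_0\simeq\Omega^{2n-1}W$. So $\pi_4(Z')=\mathbb Z\epsilon\oplus\Pi$.

Call an element $\xi\in[Y,Z']$ a *presented family*. It is a family parametrised by $S$ together with a stable extension over $D$. It has a Chern number $c_2(\xi)$ on $Y\times e$, and a relative Chern number $\deg\xi=c_{n+2}[Y\times D]$. For $m\in\mathbb Z$ and $s\in\Pi$,
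$$c_2(\xi+m\epsilon+s)=c_2(\xi)+m,\qquad\deg(\xi+m\epsilon+s)=\deg\xi+\deg s.\tag{2.3}$$

Let $F,\Lambda$ be line bundles on $Y$. Let $\zeta$ be a nowhere zero section of $V\oplus\Lambda$ over $Y\times S$, equal to $(0,1)$ over $*\times S$. Then $F\otimes\zeta^\perp$ is a presented family, because its stable class $F\otimes(V\oplus\Lambda)-F$ is pulled back from $Y$. If $\chi$ is the Euler class of $V\oplus\Lambda$ relative to $\zeta$, its relative Chern classes are
$$c_{n+1}=\chi,\qquad c_{n+2}=-c_1(F)\chi.\tag{2.4}$$

To see this, take the universal line bundle $F$ and the universal rank $n+1$ bundle $T$. Then $c_{n+1}(T-F)$ is the Euler class of $\operatorname{Hom}(F,T)$, and $c_{n+2}(T-F)=-c_1(F)c_{n+1}(T-F)$. These identities also hold relative to the sphere bundle of $\operatorname{Hom}(F,T)$, since in the universal case relative cohomology injects into absolute cohomology.

A *standard section with vector $v\in S$* is a section $(\rho v,\sigma)$ of $V\oplus\Lambda$, where $\rho\ge0$ vanishes exactly at the base point and $\sigma(*)=1$. The choices of $(\rho,\sigma)$ form a convex set. Write $\Theta_v(\Lambda)$ for the orthogonal complement. The same definition applies on $S^2$ and $\mathbb CP^2$. For fixed $v$ its total Chern class is $1+c_1(\Lambda)$, and
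$$\Theta_{gv}(\Lambda)=g\cdot\Theta_v(\Lambda).$$

A standard section is linearly homotopic to $(v,0)$ through nowhere zero sections. Hence $\chi$ is the product of $c_1(\Lambda)$ with the orientation class of $(D,S)$, and
$$\deg\bigl(F\otimes\Theta_v(\Lambda)\bigr)=-c_1(F)c_1(\Lambda)[Y].\tag{2.5}$$

Finally, comparison of Chern classes gives $\Theta_e(L_i^{mn})=L_i^m\otimes V$. Every $g\in U(n)$ acts as an automorphism of $L_i^m\otimes V$. So, as families parametrised by $U(n)$,
$$\Theta_{ge}(L_i^{mn})=g\cdot(L_i^m\otimes V)=L_i^m\otimes V.\tag{2.6}$$

## 3. Three relations

### 3.1. Inversion

**Lemma 3.1.** *There is a nowhere zero section $\zeta(u,v)$ of $V\oplus L_1^2L_2$ on $Y$, depending continuously and $U(n)$-equivariantly on $(u,v)\in S\times S$. It is standard with vector $u$ on the first axis and standard with vector $v$ on the second.*

*Proof.* Choose a standard section $(\rho,\sigma)$ of $\mathbb C\oplus L$ on $S^2$, where $c_1(L)=1$. Over $(S^2\vee S^2)\times S^1$, define a section of $\mathbb C\oplus L_1L_2$ by $(\rho,\sigma)$ on the first axis and $(t\rho,\sigma)$ on the second, for $t\in S^1$.

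We try to extend it to a nowhere zero section on $Y\times S^1$. There are two remaining cells, of dimensions 4 and 5. The first obstruction is the Euler number of $\mathbb C\oplus L_1L_2$, which is zero. The second lies in $\pi_4(S^3)=\mathbb Z/2$, so it vanishes after pulling back along $[2,1]\times\mathrm{id}$.

We obtain a nowhere zero section $(\alpha,\sigma)$ of $\mathbb C\oplus L_1^2L_2$ on $Y\times S^1$. It equals $(\rho_1,\sigma_1)$ on the first axis and $(t\rho_2,\sigma_2)$ on the second, where each $(\rho_i,\sigma_i)$ is standard and independent of $t$. Extend it over $Y\times D^2$, allowing zeros, with the same formulas on the axes. Regard $\rho_2$ as a function on $Y$ through the second projection. It vanishes exactly on the first axis.

Given $u,v\in S$, write $v=tu+w$ with $w\perp u$, and put
$$\zeta(u,v)(y)=\bigl(\alpha(y,t)u+\rho_2(y)w,\ \sigma(y,t)\bigr).$$
This is equivariant and has the required values on the axes. If $w=0$, then $|t|=1$ and the section has no zeros. If $w\ne0$, a zero could occur only on the first axis, where the section is standard. ∎

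**Proposition 3.2.** *Put $a=cn/2$. There are $s_1,s_2\in\Pi$ with $\deg s_1=2$ and $\deg s_2=c$ such that, in $A$,*
$$c\delta\,\partial+a\,s_1-n\,\iota s_2=0.\tag{R1}$$

*Proof.* Let $E(u,v)=\zeta(u,v)^\perp$. With $v\in S$ as parameter, both $E(v,e)$ and $E(e,v)$ are presented families. They have $c_2=0$, and degree $0$ by (2.4).

Compare the presented families $[1,n]^*E(v,e)$ and $L_2\otimes\Theta_v(L_1^2)$. They agree on the first axis. On the second axis both are constant families with first Chern number $n$. For the latter family this holds because a standard section of $V\oplus\mathbb C$ is homotopic to $(0,1)$.

The latter family has $c_2=2(n-1)$, and degree $-2$ by (2.5). Lemma 2.1 and (2.3) give
$$[1,n]^*E(v,e)=L_2\otimes\Theta_v(L_1^2)+\mu_1,\qquad\mu_1=-2(n-1)\epsilon+s_1,$$
with $\deg s_1=2$. Interchanging the roles of the axes, and using $2a=cn$, gives
$$[a,1]^*E(e,v)=L_1^c\otimes\Theta_v(L_2)+\mu_2,\qquad\mu_2=-c(n-1)\epsilon+s_2,$$
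with $\deg s_2=c$.

Pull back these equations along $[a,1]$ and $[1,n]$ respectively, and substitute $v=ge$. By (2.6),
$$[a,n]^*E(ge,e)=L_1^cL_2\otimes V+a\mu_1,$$
$$[a,n]^*E(e,ge)=L_1^cL_2\otimes V+n\mu_2.$$
Equivariance gives $g\cdot E(e,g^{-1}e)=E(ge,e)$. So $\iota$ takes the second left side to the first. It also fixes $L_1^cL_2\otimes V$. By Lemma 2.1(3), $a\mu_1=n\,\iota\mu_2$. By (2.2), this reads
$$-c\delta\epsilon+as_1=-c\delta(\epsilon+\partial)+n\,\iota s_2.\qquad∎$$

### 3.2. Complex conjugation

**Proposition 3.3.** *There is $s\in\Pi$ with $\deg s=2$ such that, in $A$,*
$$\partial+(-1)^n\kappa\partial=s.\tag{R2}$$

*Proof.* Let $V_m$ be the Stiefel manifold of isometric embeddings $\mathbb C^2\to\mathbb C^m$, based at the inclusion $f_0$. Let $x\colon V_m\to S^{2m-1}$ be the first column. Taking orthogonal complements gives $j\colon V_{n+2}\to B$, the restriction of $W\to B$. Also $\pi_{2n+3}(V_{n+2})=\Pi$.

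*Step 1: the join.* Regard the quaternions $\mathbb H$ as $2\times2$ complex matrices. Let $D^4\subset\mathbb H$ be the unit disc, oriented by $q\mapsto qe_1\in\mathbb C^2$. Write $S^3*V_n$ as a quotient of $D^4\times V_n$, and define
$$J\colon S^3*V_n\to V_{n+2},\qquad J(q,f)=\bigl(\sqrt{1-|q|^2}\,f,\ q\bigr)\colon\mathbb C^2\to V\oplus\mathbb C^2.$$
For $|q|=1$ the complement of $J(q,f)$ is $V$. Thus $jJ$ factors as
$$S^3*V_n\xrightarrow{\ \pi\ }S^4\wedge(V_n)_+\xrightarrow{\ \hat\epsilon\ }B,$$
and the family $\hat\epsilon$ satisfies $\hat\epsilon(gf)=g\cdot\hat\epsilon(f)$.

We have $\hat\epsilon(f)\oplus\mathbb C^2\cong V\oplus P$, where $P$ is the bundle on $D^4/S^3$ obtained by trivialising $D^4\times\mathbb C^2$ over $S^3$ by the frame $q$. The section $qe_1$ of $P$ has one positive zero, so $c_2(P)=1$. Hence $\hat\epsilon(gf_0)=g\cdot\epsilon=\epsilon+\partial$.

Identify $S^3*V_n\simeq S^4\wedge V_n$. Then $\pi$ is the threefold suspension of $S^0*V_n\to S^1\wedge(V_n)_+$. It is a section of the projection to $S^4\wedge V_n$, and its composite to $S^4$ is null. So $\pi^*$ removes the constant summand of $\hat\epsilon$. Therefore $jJ$ pulls back to $\partial$ along $g\mapsto gf_0$.

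With our orientations $xJ=\Sigma^4x$. Moreover, for $s\in\Pi$ the integer $\deg s$ is the degree of $xs$, because $c_{n+2}$ is the Euler class of $V\oplus\mathbb C^2$ relative to the first column.

*Step 2: a stable model.* Consider the sphere bundle $S(\operatorname{Hom}(\ell,\mathbb C^m))$ over $\ell\in\mathbb CP^1$, based by the section $f_0|_\ell$. Let $Q_m$ be the spectrum of sections of its fibrewise suspension spectrum. Evaluation at $\ell=\mathbb Ce_1$ gives a cofibre sequence
$$S^{2m-3}\to Q_m\xrightarrow{\mathrm{ev}}S^{2m-1}.$$
Restricting embeddings to lines defines $r\colon V_m\to\Omega^\infty Q_m$, with $\mathrm{ev}\circ r=x$ stably.

On the fibre of $x$, the map $r$ is given by
$$(z,w)\mapsto\frac{ze_1+w}{|ze_1+w|},\qquad\ell=\mathbb C(ze_1+e_2),\quad w\in S(e_1^\perp).$$
This meets the antipode of the base section once, transversely, at $(0,-e_2)$. Thus on both fibre and base $r$ is, up to sign, the stabilisation map of a sphere. By the Freudenthal theorem, $r$ is $(4m-7)$-connected. Since $\dim\Sigma^4V_n=4n$, it induces an isomorphism
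$$[\Sigma^4V_n,V_{n+2}]\cong\{\Sigma^4V_n,Q_{n+2}\},$$
where braces denote stable maps. It also induces an isomorphism on $\pi_{2n+3}$.

Restriction $q\mapsto q|_\ell$ is a real linear isometry $\mathbb H\to\operatorname{Hom}(\ell,\mathbb C^2)$. It identifies the sphere bundle for $m=n+2$ with the fibrewise join of $S^3$ and the sphere bundle for $m=n$. Hence $Q_{n+2}\simeq\Sigma^4Q_n$. By the formula for $J$, this equivalence takes $rJ$ to $\Sigma^4r$.

*Step 3: conjugation.* Complex conjugation $\kappa$ acts on $V_n$ and $Q_n$ and commutes with $r$. It has degree $(-1)^{n-1}$ on the bottom cell $S^{2n-3}$. So the self-map $1+(-1)^n\kappa$ of $Q_n$ factors through $\mathrm{ev}$. By Step 2,
$$J+(-1)^nJ\circ\Sigma^4\kappa=s\circ\Sigma^4x$$
for some $s\in\Pi$. Conjugation has degree $(-1)^n$ on $S$, so composing with $x$ shows that $\deg s=2$. Now apply $j$ and pull back to $U(n)$. ∎

Two elements of $\Pi$ of equal degree become equal after multiplication by $n$. So (R1), doubled when $n$ is even, gives
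$$2\delta\,\partial+n(s-\iota s)=0\qquad\text{for all }n.\tag{3.1}$$

### 3.3. A family on $\mathbb CP^2$

Let $L$ be the hyperplane bundle on $\mathbb CP^2$ and $y=c_1(L)$. The bundle $L^{-1}\otimes\Theta_e(L^n)$ has total Chern class
$$(1+(n-1)y)(1-y)^{n-1}=1-\tfrac\delta2y^2.$$
It is therefore $0-\frac\delta2\epsilon$. Define
$$b'(v)=L^{-1}\otimes\Theta_v(L^n)+\tfrac\delta2\epsilon\in[\mathbb CP^2,Z'].$$
Let $b$ be its pullback along the degree two map $Y\to\mathbb CP^2$ that classifies $L_1L_2$. Since $\Theta_{ge}=g\cdot\Theta_e$,
$$b'(ge)=0-\tfrac\delta2\,\partial,\qquad b(ge)=0-\delta\,\partial.\tag{3.2}$$

As $b'(e)$ is trivial, we may lift $b'$ to $Z'_0$. This makes $b'$ a map $\mathbb CP^2\wedge S\to W$, and $b$ an element of the abelian group $[Y\wedge S,W]$. That group splits by means of the two projections $\mathrm{pr}_1,\mathrm{pr}_2$ and the collapse $Y\to S^4$. By (2.4) and (2.5),
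$$b=n\,\mathrm{pr}_1^*i+n\,\mathrm{pr}_2^*i+b_4,\qquad b_4\in\Pi,\quad\deg b_4=2n,\tag{3.3}$$
where $i\colon S^2\wedge S\to W$ is the bottom cell.

**Lemma 3.4.** *If $n$ is odd, then $b_4=ns$. If $n$ is even, then $b_4=ns+\frac n2\tau$.*

*Proof.* For odd $n$, compare degrees.

For even $n$ we are in the stable range and may replace $W$ by $S^{2n+1}\vee S^{2n+3}$. The component of $ns$ in $S^{2n+1}$ is zero. The component of $b'$ is a stable map $\mathbb CP^2\to S^2$ of degree $n$ on the bottom cell. The component of $b_4$ is its composite with the stable map $S^4\to Y\to\mathbb CP^2$, which has degree 2 on the top cell.

This composite lies in the Toda bracket $\langle n,\eta,2\rangle$, whose indeterminacy is zero. Since $\langle2,\eta,2\rangle=\eta^2$ [To], it equals $\frac n2\eta^2$. ∎

**Proposition 3.5.** *In $A$,*
$$\delta s=2\delta\,\partial\quad(n\text{ even}),\qquad n(n+1)s=0\quad(n\text{ odd}).\tag{R3}$$

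*Proof.* If $n$ is even, conjugation on $S$ is homotopic to the identity, so $b(\bar ge)=b(ge)$. By (3.2) and Lemma 2.1(3), $\delta\kappa\partial=\delta\partial$. Now use (R2).

If $n$ is odd, conjugation on $S$ has degree $-1$. So $-b$ pulls back along $g\mapsto ge$ to $b(\bar ge)=0-\delta\kappa\partial$. By (3.3),
$$[-1,-1]^*b=-b+2b_4.$$
The map $[-1,-1]$ has degree one, so pulling back to $U(n)$ gives $-\delta\partial=-\delta\kappa\partial+2b_4$. By (R2) and Lemma 3.4, this says that $\delta s+2ns=0$. ∎

## 4. The order for $SU(n)$

**Theorem 4.1.** *$2N\partial=0$ in $A$.*

*Proof.* If $n$ is odd, multiply (3.1) by $n+1$ and apply (R3). If $n$ is even, multiply (3.1) by $n-1$ and apply (R3) and (2.2):
$$0=2(n-1)\delta\,\partial+(1-\iota)(2\delta\,\partial)=2(n+1)\delta\,\partial.\qquad∎$$

**Proposition 4.2.** *Let $X$ be a suspension and $f\colon X\to U(n)$ a based map. Then $N\partial(f)=\tau(f)$ if $n\equiv2\pmod4$, and $N\partial(f)=0$ otherwise.*

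*Proof.* Put $x=fe\colon X\to S$. By (3.3),
$$[c,1]^*b=b_2+cb_4,\qquad b_2=cn\,\mathrm{pr}_1^*i+n\,\mathrm{pr}_2^*i.$$
The Whitehead square of an odd sphere is killed by 2, and $cn^2$ is even. So there is a map $S^{2n+1}\times S^{2n+1}\to W$ restricting to $cn\,i$ and $n\,i$ on the factors. Its composite with $(\mathrm{pr}_1\wedge1,\mathrm{pr}_2\wedge1)$ is $b_2$.

Since $Y\wedge X$ is a suspension, a map from it to a product is the sum of its two components. Therefore
$$b_2\circ(1\wedge x)=\mathrm{pr}_1^*(cn\,i\circ\Sigma^2x)+\mathrm{pr}_2^*(n\,i\circ\Sigma^2x).$$
Both terms vanish in $B$, because by (3.2) the family $[c,1]^*b(fe)$ is trivial on the axes. Hence (3.2) and Lemma 2.1 give
$$c\bigl(\delta\,\partial(f)+b_4(f)\bigr)=0.$$

If $n$ is odd, multiply by $(n+1)/2$. Lemma 3.4 and (R3) then give $N\partial(f)=0$. If $n$ is even, multiply by $n-1$. The same results give
$$0=(n-1)\delta\,\partial(f)+2\delta\,\partial(f)+\tfrac n2\tau(f)=N\partial(f)+\tfrac n2\tau(f).\qquad∎$$

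To detect $\tau$ we use Lundell's unstable Bott map [Lu]. This is a map $\Sigma^2U(m)\to U(m+1)$ that stabilises to the Bott map and covers a map $\Sigma^2S^{2m-1}\to S^{2m+1}$ of degree $\pm m$.

Here is a construction. Let $L$ be the Hopf bundle on $S^2$. Choose a unit section of
$$(L\otimes e_1)\oplus L^{-m}\subset(L\otimes\mathbb C^m)\oplus L^{-m}$$
equal to $(0,1)$ at the base point. Complete it to a unitary frame of the larger bundle, which is possible because $c_1=0$, and make it the last vector. In this frame $g\oplus1$ is a matrix $\phi_w(g)$, for $w\in S^2$. The map $(w,g)\mapsto\phi_w(g)\phi_*(g)^{-1}$ represents multiplication by $L-1$, and its last column depends only on $w$ and $ge_1$. The degree on the sphere is $\pm m$, because a generator of $\pi_{2m-1}U(m)$ projects to $S^{2m-1}$ with degree $\pm(m-1)!$.

**Proposition 4.3.** *Let $n\ge4$ be even, and let $f\colon X=\Sigma\mathbb CP^{n-1}\to SU(n)$ be the standard generating map. Then $\tau(f)\ne0$.*

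*Proof.* Up to sign, $x=fe$ is the collapse onto the top cell. Since $n$ is even, the quotient of $X$ formed by its top two cells is $S^{2n-3}\vee S^{2n-1}$. The lower cells have dimension at most $2n-5$. It follows that
$$[X,S^{2n-3}]=\mathbb Z\oplus\mathbb Z/2,$$
and that $\tau\circ\Sigma^4x$ is nonzero in $[\Sigma^4X,W]$.

Suppose that $\tau(f)=0$. Then $\tau\circ\Sigma^4x$ lifts to a map $h\colon\Sigma^4X\to U(\infty)$. By periodicity, $h$ is the double Bott image of a map $h'\colon X\to U(n)$.

Let $x_j\in H^{2j-1}(U(\infty))$ be the suspension of $c_j$. As $\tau$ is zero in cohomology, $h^*x_{n+1}=h^*x_{n+2}=0$. By the Chern character, $h'^*x_{n-1}=h'^*x_n=0$.

Since $\dim X=2n-1$, Hopf's theorem compresses $h'$ into $U(n-1)$. Its projection to $S^{2n-3}$ is zero in cohomology, so it is killed by 2. Two applications of the unstable Bott map now compress $h$ into $U(n+1)$. The projection of $h$ to $S^{2n+1}$ is $\pm n(n-1)$ times the fourfold suspension of that of $h'$, and so is null.

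Thus $h$ compresses into $U(n)$, and its image in $[\Sigma^4X,W]$ is zero. This is a contradiction. ∎

We use the following known lower bounds for $SU(n)$. They are collected in the proof of [CT, Lemma 2.1].

* **(L1)** For generators $f$ of $\pi_{2n-3}$ and $\pi_{2n-1}$, the orders of $\langle\epsilon,f\rangle$ are $n(n-1)$ and $n(n+1)/c$ respectively [B].
* **(L2)** For odd $n$, there is a map $f\colon\Sigma^{2n-5}\mathbb CP^2\to SU(n)$ for which $\langle\epsilon,f\rangle$ has order $N$ [HK].

*Proof of Theorem B(1) and B(2).* The order of $\Omega\partial$ is the order of $\partial$ on the evaluation map $\Sigma\Omega SU(n)\to SU(n)$. Every map from a suspension factors through this map. So by (L1) and (L2) the order is a multiple of $N$.

By Propositions 4.2 and 4.3, it is $2N$ if $n\equiv2\pmod4$ and $N$ otherwise. In both cases it equals $\operatorname{lcm}(4,N)$. It divides $\omega(SU(n))$, which divides $2N$ by Theorem 4.1. ∎

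## 5. Classification of gauge groups

In §§5.1–5.3 spaces are localised at the prime $p$ under discussion.

### 5.1. Two general facts

Suppose that $(k,\omega(G))_p=(l,\omega(G))_p$. Then $l\partial=uk\partial$ for an integer $u$ prime to $p$. The $u$-th power map of $\Omega_0^3G$ is an equivalence, so $\mathcal G_k\simeq_{(p)}\mathcal G_l$. This is Theriault's argument [T1, Lemma 3.1]. It applies equally to $\Omega\partial$ and $\Omega\mathcal G_k$.

For the converse we use a form of the counting argument of [Su, HK].

**Lemma 5.1.** *Let $X$ be a finite connected complex with only even-dimensional cells. Suppose that $p^a$ divides the order of $\partial(f)$ for some $f\colon\Sigma X\to G$. Then $[X,\mathcal G_k]$ is finite, and its cardinality determines $(k,p^a)$.*

*Proof.* The groups $[X,G]$ and $[X,\Omega^4G]$ are finite, since the rational homotopy of $G$ lies in odd degrees. The fibre sequence of $k\partial$ gives
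$$|[X,\mathcal G_k]|=\bigl|\operatorname{coker}\bigl(k\partial_*\colon[\Sigma X,G]\to[X,\Omega^4G]\bigr)\bigr|\cdot\bigl|\{h\in[X,G]:k\partial(h)=0\}\bigr|.$$
Both factors are nondecreasing functions of the $p$-adic valuation of $k$. The image of the homomorphism $\partial_*$ is a finite abelian $p$-group of exponent at least $p^a$. So the first factor increases strictly as the valuation runs from $0$ to $a$. ∎

Theriault [T2, Theorem 1.1] proved that
$$\mathcal G_k(M)\simeq\mathcal G_k\times(\Omega^2G)^{b_2(M)}\tag{5.1}$$
integrally when $M$ is spin, and at odd primes for every simply connected closed $M$. Here $b_2(M)$ is the second Betti number. As $[X,\Omega^2G]$ is finite and independent of $k$, Lemma 5.1 also holds for $\mathcal G_k(M)$ in these cases.

### 5.2. Proof of Theorem A

Let $p$ be odd. By §5.1 it suffices to prove two things: that $d(G)\partial=0$, and that the order of $\partial(f)$ is the $p$-part of $d(G)$ for some map $f$ from an odd sphere.

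**Unitary groups.** Use Theorem 4.1 and (L1). The $p$-part of $N$ is that of $n(n-1)$ or that of $n(n+1)$.

**Symplectic groups.** Apply §3 in rank $m=2n$ to the inclusion $f\colon Sp(n)\to U(m)$. The homomorphism $\bar f$ is conjugate to $f$, hence homotopic to it. So (R2) gives $s(f)=2\partial(f)$ and $s(f^{-1})=2\partial(f^{-1})$. Consequently $(\iota s)(f)=-2\partial(f)$, and (3.1) becomes
$$0=\bigl(2m(m-1)+4m\bigr)\partial(f)=4n(2n+1)\,\partial(f).$$

The inclusion $Sp(n)\to SU(2n)$ is an isomorphism on $\pi_3$, and it has a left homotopy inverse at odd primes (Harris [H]). Hence $n(2n+1)\partial=0$ in $Sp(n)$. The same splitting shows that a generator of $\pi_{4n-1}(SU(2n))$ comes from $Sp(n)$. So (L1) supplies the required sphere.

**Odd spinor groups.** Friedlander's equivalence $BSpin(2n+1)\simeq_{(p)}BSp(n)$ [F] reduces this case to the previous one.

**Even spinor groups.** Let $j\colon Spin(2n+1)\to Spin(2n+2)$ be the inclusion. As in [KT], let $\theta\colon S^{2n+1}\to Spin(2n+2)$ be adjoint to the fibre inclusion $S^{2n+2}\to BSpin(2n+2)$. It projects to $S^{2n+1}$ with degree $\pm2$. So
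$$j\cdot\theta\colon Spin(2n+1)\times S^{2n+1}\to Spin(2n+2)$$
is an equivalence. By (2.1), the order of $\partial$ is the least common multiple of the orders of $\partial(j)$ and $\partial(\theta)$. Since $j$ has a left inverse, the order of $\partial(j)$ is the $p$-part of $n(2n+1)$, and it is attained on a sphere.

The connecting map $\Omega S^{2n+2}\to Spin(2n+2)$ is equivariant for the linear action on the sphere and conjugation on the group. Hence $\langle\epsilon,\theta\rangle$ is, up to sign, the boundary of the image of $\epsilon$ under the $J$-homomorphism. Thus $\langle\epsilon,\theta\rangle=\theta\circ\nu$, where $\nu$ generates the stable 3-stem $\mathbb Z/24$. Its projection to $S^{2n+1}$ is $\pm2\nu$, so the odd part of its order is 3. (Its nontriviality at 3 is also shown in [KT].) ∎

### 5.3. Proof of Theorem B(3) and B(4)

Sufficiency follows from §5.1 and B(2).

Apply Lemma 5.1 to the maps in (L1) and (L2). When $n\equiv2\pmod4$, apply it also to the map in Proposition 4.3. This shows that the $p$-local homotopy type of $\mathcal G_k$ determines $(k,\operatorname{lcm}(4,N))_p$.

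For $n\ge4$, the complexes $X$ arising from (L1) and (L2) are suspensions. So $(k,N)_p$ is already determined by $\Omega\mathcal G_k$. This proves B(4).

For B(3) one case remains. Suppose that $p=2$, that $n\not\equiv2\pmod4$ and $\omega=2N$, that $k$ has the same 2-adic valuation as $N$, and that $l\partial=0$. We must show that $\mathcal G_k\not\simeq\mathcal G_l$.

If they were equivalent, we would obtain a map
$$\varphi\colon G\to G\times\Omega^4G\simeq\mathcal G_l\simeq\mathcal G_k\to G$$
with $k\partial\circ\varphi=0$. By B(2), the last arrow is onto on homotopy groups. As $\pi_{2n-1}(\Omega^4G)$ is finite, $\varphi$ is an isomorphism on $\pi_{2n-1}(G)=\mathbb Z_{(2)}$.

Write $\varphi^*x_i\equiv\lambda_ix_i$ modulo decomposables, for $2\le i\le n$. Then $\lambda_n$ is odd. The restriction of $\varphi$ to $\Sigma\mathbb CP^{n-1}$ corresponds to a class
$$\sum_jm_j(L^j-1)\in\tilde K(\mathbb CP^{n-1})_{(2)},$$
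where the identification is chosen so that the generating map corresponds to $L-1$. The Chern character gives $\lambda_i=\sum_jm_jj^{\,i-1}$.

These numbers are all congruent modulo 2, so they are all odd. Hence $\varphi$ is an equivalence and $k\partial=0$. This contradicts $\omega=2N$. ∎

### 5.4. Proof of Theorem C

Part 1 follows from Theorem B(1), the splitting (5.1), and Lemma 5.1 applied as at the start of §5.3.

For part 2, let $K\subset A$ be the stabiliser of the trivial family on $\mathbb CP^2$. By the Puppe sequence, $K=\pi_3(Z_{U(n)})\circ\eta$. It contains $\tau$ and is preserved by $\iota$. Choose $s_0\in\Pi$ of degree one. Modulo $K$ we have $s\equiv s_1\equiv2s_0$ and $s_2\equiv s_0$.

Since $n$ is even, $b'(\bar ge)=b'(ge)$. So (3.2) gives $\frac\delta2(\partial-\kappa\partial)\in K$. With (R2), this yields
$$\delta\,\partial\equiv\delta s_0\pmod K.$$
Relation (R1) gives $\delta\partial+n(s_0-\iota s_0)\equiv0$. Multiplying by $n-1$, we obtain
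$$0\equiv(n-1)\delta\,\partial+(1-\iota)\delta\,\partial=N\partial\pmod K.$$

Let $m'$ be the least positive integer such that $m'\partial$ becomes null in $\operatorname{Map}_*(\mathbb CP^2,BSU(n))$. We have shown that $m'$ divides $N$.

So [So, Theorem 1.2] proves that $(k,m')=(l,m')$ implies $\mathcal G_k(\mathbb CP^2)\simeq_{(p)}\mathcal G_l(\mathbb CP^2)$ for all $p$. This gives sufficiency. He also proves that, for even $n$, the homotopy type of $\mathcal G_k(\mathbb CP^2)$ determines $(k,N)$ [So, Theorem 1.4]. His invariant is the finite group $[\mathbb CP^{n-1}/\mathbb CP^{n-3},\mathcal G_k(\mathbb CP^2)]$, whose order is determined by the localisations. This gives necessity. ∎
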